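\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dc}{\mathrm{D}_c}
\newcommand{\ind}{\widehat{\mathrm{D}}}
\newcommand{\perv}[2]{{}^{#1}\mathrm{Perv}(#2)}
\newcommand{\loc}[1]{\mathrm{Loc}(#1)}
\newcommand{\dual}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Op}{Op}

\title{Perverse sheaves and faithful hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}

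\begin{document}
\maketitle

\section{Introduction}

Fix a field $k$ and a topologically stratified space $X$ with finitely many strata. Each perversity $p$ determines an abelian category $\perv{p}{X}$ inside the constructible derived category $\Dc(X)$. One says that $\perv{p}{X}$, or $p$ itself, is \emph{faithful} if the realisation functor
\[
\D^b(\perv{p}{X}) \longrightarrow \Dc(X)
\]
is an equivalence. This is the case in which an algebraic description of the perverse sheaves also describes $\Dc(X)$, so that topological cohomology groups become algebraic Ext-groups. Cipriani and Woolf \cite{CW} determine when $\perv{p}{X}$ is the module category of a finite-dimensional algebra, and propose computing that algebra by silting mutation from a faithful heart, provided there is one. Several sufficient conditions for faithfulness are known. We give a necessary and sufficient condition, with no restriction on the perversity, the field or the fundamental groups of the strata.

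Choose points $x\in S$ and $y\in T$ in two strata. Let $\delta(S,T)\in\Z\cup\{\pm\infty\}$ be the infimum of the integers $n$ for which there is a non-zero natural transformation
\[
H^0(\imath_y^*\sh{E}) \longrightarrow H^n(\imath_x^!\sh{E}), \qquad \sh{E}\in\Dc(X),
\]
from the stalk at $y$ to the costalk at $x$. No perversity enters this definition, and Verdier duality shows that $\delta(S,T)=\delta(T,S)$. Dimensions are real throughout.

\begin{mainthm}[Theorems \ref{criterion}, \ref{strata} and \ref{even}, Corollary \ref{middle}]\leavevmode
\begin{enumerate}
\item A perversity $p$ is faithful if and only if, for all strata $S$ and $T$,
\[
\dim S+p(S)-p(T)\leq \delta(S,T).
\]
\item If some perversity is faithful then so are the two middle perversities $\lfloor -\frac12\dim S\rfloor$ and $\lceil -\frac12\dim S\rceil$, and the local systems on each stratum $S$ are a faithful heart in $\Dc(S)$.
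\item Suppose that each stratum has even dimension, finite fundamental group and the homotopy type of a finite complex. Then there is a faithful perversity if and only if each stratum is simply connected and $k$-acyclic, and the pairwise links satisfy
\[
H^n(L_{S,T};k)=0 \quad\text{for } n>\tfrac12(\dim T-\dim S).
\]
In that case the middle perverse sheaves are a highest weight category.
\end{enumerate}
\end{mainthm}

Thus the faithful perversities are the integer points of a convex polyhedron which is symmetric about the middle perversity. To decide whether $X$ has any faithful perverse heart it suffices to test the middle one. Similarly, if the constructible sheaves are a faithful heart then every classical perversity is faithful (Corollary \ref{classical}). The third statement applies to Whitney stratified complex varieties whose strata have finite fundamental groups. It shows that for these a faithful middle heart is necessarily highest weight.

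The question has a long history. Be\u{\i}linson \cite{Bei} proved faithfulness of the middle perversity on a variety when all algebraic stratifications are allowed at once, and Nori \cite{Nor} did the same for constructible sheaves. For a fixed stratification faithfulness often fails. It holds for the middle perversity on a variety stratified by affine spaces, by Be\u{\i}linson, Ginzburg and Soergel \cite[\S3.3]{BGS}, and for acyclic affine strata by \cite[\S1.5]{BBM}. Polishchuk \cite[Thm 4.2]{Pol} proved it for classical perversities on a triangulated space. Related criteria for highest weight structures are due to Parshall and Scott \cite{PS} and to Bodzenta and Bondal \cite{BB}.

The closest earlier work is the recent paper of Cipriani and Woolf \cite{CW2}. Assuming that the strata are contractible, they characterise the perverse hearts which are \emph{both} faithful and highest weight by vanishing conditions on links. These are the \emph{serially faithful} hearts, those which remain faithful on each member of a filtration by closed unions of strata. The sufficiency of the link condition in (3) is essentially contained in these works; what is new there is that faithfulness alone forces both it and the acyclicity of the strata. Cipriani and Woolf leave open whether every faithful perverse heart is serially faithful. In the setting of (3) we prove that this is so for the middle perversity. In general it is not: on $\CP^n$ with its Schubert cells there are exactly $1\cdot3\cdots(2n-1)$ faithful perversities up to shift, and only the middle one is serially faithful. One of those on $\CP^2$ is not highest weight for any ordering of its simple objects.

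Three older ideas enter the proofs. For a length heart in a category with a Serre functor, faithfulness can be tested by the right t-exactness of that functor; compare \cite[\S4]{HVdB}. In general $\Dc(X)$ has no Serre functor, and we construct ind-objects to stand in for its values. The statement about local systems adapts Serre's spectral sequence argument for loop spaces \cite{Ser}. The parity argument behind (3) is in the spirit of Mazorchuk and Ovsienko's work on algebras with a duality \cite{MO}.

After the preliminaries in \S\ref{background}, we prove the criterion and its formal consequences in \S\ref{faithful}. In \S\ref{local systems} we show that faithfulness descends to each stratum. Section \ref{fdas} treats the case of finite-dimensional algebras and ends with examples.

\section{Background}
\label{background}

\subsection{The constructible derived category}

The space $X$ is topologically stratified in the sense of \cite{GM}, with compact links. Its strata are connected and finite in number, and $S\leq T$ means $S\subset\overline{T}$. We enumerate them $S_1,\ldots,S_r$ so that each $Z_i=S_1\cup\cdots\cup S_i$ is closed. The objects of $\Dc(X)$ are the bounded complexes of sheaves of $k$-vector spaces whose cohomology sheaves are locally constant of finite rank on each stratum. Local systems have finite rank, and $\loc{S}$ is the category of these on $S$. We write $V^\vee$ for a linear dual.

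Let $\imath_Y$ be the inclusion of a locally closed union of strata $Y$. The functors $\imath_Y^*$, $\imath_Y^!$, $\imath_{Y*}$ and $\imath_{Y!}$, all derived, preserve constructibility, and Verdier duality $\dual$ is an anti-equivalence of $\Dc(X)$; see \cite[Ch.~V]{Bor}. Let $\imath_x$ be the inclusion of a point $x\in S$, and orient $S$ near $x$. The stalk $\imath_x^*\sh{E}$ and costalk $\imath_x^!\sh{E}$ have finite-dimensional cohomology, and there are natural isomorphisms
\begin{equation}
\label{costalk}
H^b(\imath_x^!\sh{E})\cong \sh{H}^{b-\dim S}(\imath_S^!\sh{E})_x \cong H^{-b}(\imath_x^*\dual\sh{E})^\vee .
\end{equation}
The costalk is the compactly supported cohomology of a distinguished neighbourhood of $x$. So $\imath_x^!$, and hence also $\imath_S^!$, has finite cohomological amplitude.

\subsection{Perverse sheaves}

A perversity is any function $p$ from the strata to $\Z$, and its dual is $p^*(S)=-\dim S-p(S)$. The category $\perv{p}{X}$ is the heart of the bounded t-structure \cite[\S2.1]{BBD} given by
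\begin{align*}
\sh{E}\in{}^p\D^{\leq0} &\iff H^a(\imath_y^*\sh{E})=0 \text{ for all } y\in T \text{ and } a>p(T),\\
\sh{E}\in{}^p\D^{\geq0} &\iff H^b(\imath_x^!\sh{E})=0 \text{ for all } x\in S \text{ and } b<p(S)+\dim S,
\end{align*}
where $S$ and $T$ range over the strata. When the superscript $p$ is omitted we mean the standard t-structure, $p=0$. The functors $\imath_{Y!}$ and $\imath_Y^*$ are right t-exact, and $\imath_{Y*}$ and $\imath_Y^!$ are left t-exact.

By \cite[Prop.~3.1.16]{BBD}, $p$ is faithful if and only if every morphism $\sh{A}\to\sh{B}[n]$, with $\sh{A},\sh{B}\in\perv{p}{X}$ and $n>0$, is \emph{effaceable}. This means that its composite with $\sh{B}[n]\to\sh{B}'[n]$ vanishes for some monomorphism $\sh{B}\to\sh{B}'$ in $\perv{p}{X}$.

\subsection{Ind-objects}

Regard $\Dc(X)$ as a stable $\infty$-category and let $\ind(X)$ be its ind-completion. It is compactly generated by $\Dc(X)$. The functors above and the tensor product extend so as to commute with filtered colimits. The adjunctions, the recollement triangles and the first isomorphism in \eqref{costalk} extend with them. In particular each $\sh{M}\in\ind(X)$ is a finite iterated extension of the objects $\imath_{S!}\imath_S^*\sh{M}$, and also of the objects $\imath_{S*}\imath_S^!\sh{M}$.

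Each perverse t-structure extends to $\ind(X)$ \cite[Prop.~2.13]{AGH}. Here ${}^p\ind^{\leq0}$ and ${}^p\ind^{\geq0}$ consist of the filtered colimits of objects of ${}^p\D^{\leq0}$ and ${}^p\D^{\geq0}$ respectively, and the heart is the ind-completion of $\perv{p}{X}$. Left and right t-exactness of functors are preserved. An object $\sh{M}$ lies in ${}^p\ind^{\geq0}$ exactly when $\Hom(\sh{E},\sh{M})=0$ for all $\sh{E}\in{}^p\D^{<0}$, so $\bigcap_n{}^p\ind^{\geq n}=0$. It follows that $\sh{M}\in{}^p\ind^{\leq0}$ exactly when ${}^pH^n\sh{M}=0$ for all $n>0$.

On a stratum $S$ the standard heart consists of the \emph{ind-local systems}. These are the representations of $\pi_1S$ which are unions of finite-dimensional ones. The stalk at any point is an exact faithful functor on them.

\begin{lemma}
\label{glue}
Let $\sh{M}\in\ind(X)$.
\begin{enumerate}
\item $\sh{M}\in{}^p\ind^{\leq0}$ if and only if $H^a(\imath_y^*\sh{M})=0$ for all strata $T$, $y\in T$ and $a>p(T)$.
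\item If $\imath_S^!\sh{M}\in\ind(S)^{>p(S)}$ for each stratum $S$ then $\sh{M}\in{}^p\ind^{>0}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The condition in (1) is necessary because stalks commute with filtered colimits. If it holds then $\imath_T^*\sh{M}\in\ind(T)^{\leq p(T)}$, so each $\imath_{T!}\imath_T^*\sh{M}$ lies in ${}^p\ind^{\leq0}$, and hence so does $\sh{M}$. For (2) argue in the same way with the objects $\imath_{S*}\imath_S^!\sh{M}$.
\end{proof}

\section{Faithful perversities}
\label{faithful}

\subsection{Operations from stalks to costalks}

Let $\Op^n(x,y)$ be the space of natural transformations $H^0(\imath_y^*-)\to H^n(\imath_x^!-)$ of $k$-linear functors on the triangulated category $\Dc(X)$. By shifting, it is also the space of transformations $H^a(\imath_y^*-)\to H^{a+n}(\imath_x^!-)$ for any $a$. Taking transposes and using \eqref{costalk} gives
\begin{equation}
\label{symmetry}
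\Op^n(x,y)\cong\Op^n(y,x).
\end{equation}

For a vector space $W$ the functor $\Hom_k(H^0(\imath_x^!-),W)$ on $\ind(X)$ is cohomological and takes sums to products. By Brown representability \cite[Thm 3.1]{Nee} there is an object $\sh{J}_x(W)$ with
\[
\Hom(\sh{M},\sh{J}_x(W))\cong\Hom_k(H^0(\imath_x^!\sh{M}),W), \qquad \sh{M}\in\ind(X).
\]
Set $\sh{J}_x=\sh{J}_x(k)$.

\begin{lemma}
\label{J}
Let $x\in S$.
\begin{enumerate}
\item $\sh{J}_x(W)$ is a direct sum of copies of $\sh{J}_x$.
\item $\Op^n(x,y)\cong H^{-n}(\imath_y^*\sh{J}_x)^\vee$ for each $y\in X$.
\item $\sh{J}_x$ is bounded below, and $\imath_T^!\sh{J}_x=0$ unless $S\leq T$.
\item $\Hom(\sh{E},\imath_S^!\sh{J}_x)\cong H^{-\dim S}(\sh{E}_x)^\vee$ for $\sh{E}\in\Dc(S)$. In particular $\imath_S^!\sh{J}_x\in\ind(S)^{\geq-\dim S}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A basis of $W$ gives a morphism $\bigoplus\sh{J}_x\to\sh{J}_x(W)$. It becomes an isomorphism on applying $\Hom(\sh{E},-)$ for any $\sh{E}\in\Dc(X)$, because $\sh{E}$ is compact and $H^0(\imath_x^!\sh{E})$ is finite-dimensional. This proves (1).

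Write $\sh{J}_x[-n]$ as a filtered colimit of objects $\sh{E}_\alpha\in\Dc(X)$. On $\Dc(X)$ we have
\[
H^n(\imath_x^!-)\cong\Hom(-,\sh{J}_x[-n])^\vee\cong\varprojlim\Hom(-,\sh{E}_\alpha)^\vee.
\]
By the Yoneda lemma, transformations from a linear functor $G$ to $\Hom(-,\sh{E}_\alpha)^\vee$ correspond to elements of $G(\sh{E}_\alpha)^\vee$. Hence $\Op^n(x,y)\cong\varprojlim H^0(\imath_y^*\sh{E}_\alpha)^\vee\cong H^{-n}(\imath_y^*\sh{J}_x)^\vee$, which is (2).

Since $\imath_x^!$ has finite amplitude, there is $N$ such that $\Hom(\sh{E},\sh{J}_x)=0$ for all $\sh{E}\in\D^{<-N}$. So $\sh{J}_x$ is bounded below. For $\sh{E}\in\Dc(T)$ we have $\Hom(\sh{E},\imath_T^!\sh{J}_x)\cong H^0(\imath_x^!\imath_{T!}\sh{E})^\vee$. This vanishes if $x\notin\overline{T}$, and for $T=S$ it is $H^{-\dim S}(\sh{E}_x)^\vee$ by \eqref{costalk}.
\end{proof}

By (2), whether $\Op^n(x,y)$ vanishes depends only on the stratum of $y$. By \eqref{symmetry} the same is true for $x$. So for $x\in S$ and $y\in T$
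\begin{equation}
\label{delta}
\delta(S,T)=\inf\{n \mid \Op^n(x,y)\neq0\}=-\sup\{a \mid H^a(\imath_y^*\sh{J}_x)\neq0\}
\end{equation}
is well-defined, and $\delta(S,T)=\delta(T,S)$.

\subsection{The criterion}

Fix a perversity $p$ and a point $x$ in each stratum $S$, and set $\sh{I}_S(W)=\sh{J}_x(W)[-p(S)-\dim S]$. By \eqref{costalk}, for every $s\in\Z$,
\begin{equation}
\label{represents}
\Hom(\sh{M},\sh{I}_S(W)[s])\cong\Hom_k\bigl(\sh{H}^{p(S)-s}(\imath_S^!\sh{M})_x,W\bigr).
\end{equation}
Let $\mathsf{I}$ be the smallest class of objects of $\ind(X)$ which is closed under extensions and contains $\sh{I}_S(W)[s]$ for all $S$, all $W$ and all $s\geq0$. The next result holds for any perversity. It provides a substitute for injective hulls.

\begin{proposition}
\label{hull}
Let $\sh{A},\sh{B}\in\perv{p}{X}$.
\begin{enumerate}
\item $\Hom(\sh{A},\sh{M}[n])=0$ for all $\sh{M}\in\mathsf{I}$ and $n>0$.
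\item There is a morphism $\sh{B}\to\sh{M}$ with $\sh{M}\in\mathsf{I}$ which induces a monomorphism $\sh{B}\to{}^pH^0\sh{M}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first statement follows from \eqref{represents}, since $\imath_S^!\sh{A}$ has no cohomology below degree $p(S)$.

For the second, consider morphisms $\sh{F}\to\sh{B}$ such that $\sh{F}$ is bounded below and the cone lies in $\mathsf{I}$. The identity is one. Given such a morphism, suppose that $\imath_S^!\sh{F}\in\ind(S)^{\geq p(S)-s}$ for some stratum $S$ and some $s\geq0$. Put
\[
\Phi=\sh{H}^{p(S)-s}(\imath_S^!-)_x \quad\text{and}\quad W=\Phi(\sh{F}).
\]
Under \eqref{represents} the identity of $W$ corresponds to a morphism $f\colon\sh{F}\to\sh{I}_S(W)[s]$. The identity of $\sh{I}_S(W)[s]$ corresponds to a linear map $\Phi(\sh{I}_S(W)[s])\to W$, which by naturality is left inverse to $\Phi(f)$. So $\Phi(f)$ is injective. Complete $f$ to a triangle
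\[
\sh{F}'\longrightarrow\sh{F}\stackrel{f}{\longrightarrow}\sh{I}_S(W)[s]\longrightarrow\sh{F}'[1].
\]
Then $\sh{F}'$ is bounded below by Lemma \ref{J}, and the cone of $\sh{F}'\to\sh{B}$ lies in $\mathsf{I}$ by the octahedral axiom. Lemma \ref{J} also shows that $\imath_S^!\sh{I}_S(W)[s]\in\ind(S)^{\geq p(S)-s}$. Therefore $\imath_S^!\sh{F}'$ lies in $\ind(S)^{\geq p(S)-s}$, and its cohomology in degree $p(S)-s$ has stalk $\ker\Phi(f)=0$. Thus
\[
\imath_S^!\sh{F}'\in\ind(S)^{\geq p(S)-s+1},
\qquad\text{and}\qquad
\imath_T^!\sh{F}'\cong\imath_T^!\sh{F}\quad\text{unless } S\leq T.
\]

Since $\sh{F}$ is bounded below, finitely many such steps make $\imath_S^!\sh{F}$ lie in $\ind(S)^{>p(S)}$. Carry this out for $S_1,S_2,\ldots,S_r$ in turn. The steps for one stratum do not affect the earlier strata. By Lemma \ref{glue} we end with a triangle $\sh{F}\to\sh{B}\to\sh{M}\to\sh{F}[1]$ in which $\sh{F}\in{}^p\ind^{>0}$ and $\sh{M}\in\mathsf{I}$. As ${}^pH^0\sh{F}=0$, the morphism $\sh{B}\to{}^pH^0\sh{M}$ is a monomorphism.
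\end{proof}

\begin{theorem}
\label{criterion}
Let $X$ be a topologically stratified space with finitely many strata. The following are equivalent for a perversity $p$.
\begin{enumerate}
\item $\perv{p}{X}$ is a faithful heart in $\Dc(X)$.
\item $\dim S+p(S)-p(T)\leq\delta(S,T)$ for all strata $S$ and $T$, including $S=T$.
\item $\sh{I}_S(k)\in{}^p\ind^{\leq0}$ for all strata $S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (2) and (3) are equivalent by \eqref{delta} and Lemma \ref{glue}.

Assume (1). Let $x\in S$ and $y\in T$, and suppose $n<\dim S+p(S)-p(T)$. View $\theta\in\Op^n(x,y)$ as a transformation $H^a(\imath_y^*-)\to H^b(\imath_x^!-)$ with $a=p(T)$ and $b=a+n<p(S)+\dim S$. Any $\sh{E}\in\Dc(X)$ is represented by a bounded complex of perverse sheaves. Brutal truncation of that complex gives a triangle
\[
\sh{E}'\to\sh{E}\to\sh{E}''\to\sh{E}'[1], \qquad \sh{E}'\in{}^p\D^{\geq0},\quad \sh{E}''\in{}^p\D^{\leq-1}.
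\]
Since $H^a(\imath_y^*\sh{E}'')=0$, the map $H^a(\imath_y^*\sh{E}')\to H^a(\imath_y^*\sh{E})$ is onto. But $\theta_{\sh{E}'}=0$ because $H^b(\imath_x^!\sh{E}')=0$. By naturality $\theta_\sh{E}=0$. Hence $\Op^n(x,y)=0$, which proves (2).

Now assume (3). Then $\mathsf{I}\subset{}^p\ind^{\leq0}$ by Lemma \ref{J}(1). Let $\xi\colon\sh{A}\to\sh{B}[n]$ with $\sh{A}$ and $\sh{B}$ perverse and $n>0$. Choose $\sh{B}\to\sh{M}$ as in Proposition \ref{hull}; the composite $\sh{A}\to\sh{B}[n]\to\sh{M}[n]$ vanishes. Write $\sh{M}$ as a filtered colimit of objects $\sh{E}_\alpha\in{}^p\D^{\leq0}$. Since $\sh{A}$ and $\sh{B}$ are compact, there is an $\alpha$ such that $\sh{B}\to\sh{M}$ factors through $\sh{E}_\alpha$ and the composite $\sh{A}\to\sh{B}[n]\to\sh{E}_\alpha[n]$ already vanishes. Let $\sh{B}'={}^pH^0\sh{E}_\alpha$. The composite $\sh{B}\to\sh{E}_\alpha\to\sh{B}'$ kills $\xi$. It is a monomorphism because $\sh{B}\to{}^pH^0\sh{M}$ factors through it. So $\xi$ is effaceable, and (1) holds.
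\end{proof}

\subsection{The set of faithful perversities}

\begin{corollary}
\label{lattice}
If $p$ and $q$ are faithful then so are $p^*$, $\max(p,q)$, $\min(p,q)$ and
\[
\lfloor tp+(1-t)q+c\rfloor \qquad \text{for all } t\in[0,1] \text{ and } c\in\R.
\]
\end{corollary}
\begin{proof}
The inequality for $p^*$ at $(S,T)$ is the inequality for $p$ at $(T,S)$. Each inequality has the form $p(S)-p(T)\leq e$ with $e\in\Z\cup\{\pm\infty\}$. Its real solutions are closed under maxima, minima, convex combinations and adding constants. They are also closed under rounding down, because $e$ is an integer or infinite.
\end{proof}

\begin{corollary}
\label{middle}
The following are equivalent.
\begin{enumerate}
\item Some perversity on $X$ is faithful.
\item The middle perversities $\lfloor-\frac12\dim S\rfloor$ and $\lceil-\frac12\dim S\rceil$ are faithful.
\item $\delta(S,T)\geq\frac12(\dim S+\dim T)$ for all strata $S$ and $T$.
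\end{enumerate}
\end{corollary}
\begin{proof}
Adding the inequalities at $(S,T)$ and $(T,S)$ shows that (1) implies (3). Condition (3) says that $-\frac12\dim$, and therefore also $\frac12-\frac12\dim$, is a real solution of all the inequalities. Rounding these down gives (2), which clearly implies (1).
\end{proof}

A perversity is \emph{classical} if $p(S)=f(\dim S)$ where $0\leq f(a)-f(b)\leq b-a$ for $a\leq b$.

\begin{corollary}
\label{classical}
If the constructible sheaves are a faithful heart in $\Dc(X)$ then every classical perversity is faithful.
\end{corollary}
\begin{proof}
The criterion for $p=0$ and the symmetry of $\delta$ give $\delta(S,T)\geq\max(\dim S,\dim T)$. A classical perversity satisfies $\dim S+p(S)-p(T)\leq\max(\dim S,\dim T)$.
\end{proof}

The hypothesis holds for the stratification of a finite simplicial complex by its simplices \cite[Thm 8.1.11]{KS}, so this contains Polishchuk's theorem.

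\section{Local systems}
\label{local systems}

Let $S$ be a connected manifold, considered as a space with one stratum, and let $x\in S$. Put $\sh{K}=\sh{J}_x[-\dim S]\in\ind(S)$, so that
\begin{equation}
\label{K}
\Hom(\sh{E},\sh{K})\cong H^0(\sh{E}_x)^\vee, \qquad \sh{E}\in\Dc(S).
\end{equation}
Then $\sh{K}\in\ind(S)^{\geq0}$, and the ind-local system $\sh{O}=\sh{H}^0\sh{K}$ satisfies $\Hom(\sh{L},\sh{O})\cong\sh{L}_x^\vee$ for $\sh{L}\in\loc{S}$. Thus $\sh{O}$ is the space of matrix coefficients of the finite-dimensional representations of $\pi_1(S,x)$. Every local system embeds in a sum of copies of $\sh{O}$. By the tensor identity \cite[I.3.7]{Jan}, $\sh{O}\otimes\sh{L}$ is a sum of $\dim\sh{L}_x$ copies of $\sh{O}$ for every ind-local system $\sh{L}$.

For $\sh{M}\in\ind(S)$ write $H^n(S;\sh{M})=\Hom(k_S,\sh{M}[n])$. This extends the usual cohomology and commutes with filtered colimits.

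\begin{lemma}
\label{bounded}
The following are equivalent: $\loc{S}$ is a faithful heart in $\Dc(S)$; $\sh{K}\cong\sh{O}$; $\sh{K}$ is bounded above. When they hold, $H^n(S;\sh{O})$ is $k$ for $n=0$ and vanishes otherwise.
\end{lemma}
\begin{proof}
The first two conditions are equivalent by Theorem \ref{criterion}. They imply the third, and by \eqref{K} they imply the last assertion.

Suppose $\sh{K}$ is bounded above, and let $a\geq0$ be the largest degree with $\sh{H}^a\sh{K}\neq0$. Since $H^0(S;\sh{O})=k$ and $S$ has finite cohomological dimension, there is a largest $d\geq0$ with $H^d(S;\sh{O})\neq0$. The object $\sh{O}\otimes\sh{K}$ is bounded, and its cohomology objects $\sh{O}\otimes\sh{H}^b\sh{K}$ are sums of copies of $\sh{O}$. Hence $\tau^{<a}(\sh{O}\otimes\sh{K})$ has no hypercohomology in degrees $\geq a+d$, and
\[
H^{a+d}(S;\sh{O}\otimes\sh{K})\cong H^d(S;\sh{O}\otimes\sh{H}^a\sh{K})\neq0.
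\]
On the other hand, for a local system $\sh{L}$ and $n\neq0$, equation \eqref{K} gives
\[
H^n(S;\sh{L}\otimes\sh{K})\cong\Hom(\sh{L}^\vee[-n],\sh{K})=0.
\]
By passing to the colimit the same holds with $\sh{O}$ in place of $\sh{L}$. So $a+d=0$, whence $a=0$ and $\sh{K}\cong\sh{O}$.
\end{proof}

Faithfulness of $\loc{S}$ is a form of asphericity. For an aspherical $S$ it is the algebraic goodness of $\pi_1S$; compare \cite{KPT}. We shall see in \S\ref{computations} that faithfulness does not in general pass from $X$ to closed unions of strata. Nevertheless it always passes to single strata.

\begin{theorem}
\label{strata}
If some perversity on $X$ is faithful then $\loc{S}$ is a faithful heart in $\Dc(S)$ for every stratum $S$.
\end{theorem}
\begin{proof}
Let $x\in S$. By Theorem \ref{criterion}(3) the object $\sh{J}_x\in\ind(X)$ is bounded above. So is $\imath_S^!\sh{J}_x$, because $\imath_S^!$ has finite amplitude. Lemma \ref{J}(4) shows that $\imath_S^!\sh{J}_x[-\dim S]$ satisfies \eqref{K}. Therefore it has the same cohomology objects as $\sh{K}$: more precisely, the functional on its stalk $H^0$ given by the definition of $\sh{J}_x$ yields a morphism to $\sh{K}$, which is an isomorphism on Homs from $\Dc(S)$ and hence an isomorphism. Now apply Lemma \ref{bounded}.
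\end{proof}

\section{Finite-dimensional algebras}
\label{fdas}

Call a stratum $S$ \emph{finite} if it has the homotopy type of a finite CW complex and $\loc{S}$ is equivalent to the finite-dimensional modules over a finite-dimensional algebra. The second requirement is the one appearing in the main theorem of \cite{CW}, and it holds when $\pi_1S$ is finite. Call $S$ \emph{acyclic} if every local system on it is trivial and $H^n(S;k)=0$ for $n>0$. Equivalently $\Dc(S)\simeq\D^b(k)$. An acyclic stratum with finite fundamental group is simply connected, since the regular representation must be trivial.

\begin{proposition}
\label{acyclic}
If some perversity on $X$ is faithful then every finite stratum is acyclic.
\end{proposition}
\begin{proof}
Let $S$ be finite. On the modules over a finite-dimensional algebra the exact functor $\sh{L}\mapsto\sh{L}_x^\vee$ is represented by a finite-dimensional module, so $\sh{O}$ has finite rank. By Theorem \ref{strata} and Lemma \ref{bounded} the cohomology of $\sh{O}$ is $k$ in degree $0$. Thus
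\[
1=\chi(S;\sh{O})=\chi(S)\cdot\operatorname{rank}\sh{O}.
\]
So $\sh{O}$ has rank one. It has a non-zero section, so it is $k_S$. Hence $H^n(S;k)=0$ for $n>0$, and every local system embeds in a trivial one and is trivial.
\end{proof}

For acyclic strata we can estimate $\delta$ in terms of links. For $x\in S$ and a stratum $V$ put
\[
H^*(S,V)=H^*(\imath_x^*\imath_{V*}k_V).
\]
This is $k$ if $V=S$ and vanishes unless $S\leq V$. If $S<V$ it is the cohomology of the \emph{pairwise link} $L_{S,V}$, the part of a link of $S$ lying in $V$. Let $h(S,V)$ be the largest degree in which it is non-zero, with $h(S,V)=-\infty$ if there is none.

\begin{proposition}
\label{links}
Suppose every stratum is acyclic. Then
\[
\delta(S,T)\geq\min_V\bigl(\dim V-h(S,V)-h(T,V)\bigr).
\]
If every stratum has even dimension then equality holds for $S=T$.
\end{proposition}
\begin{proof}
Let $x\in S$ and $y\in T$. Since $V$ is acyclic, $\imath_V^!\sh{J}_x$ is the constant object on a graded vector space. Moreover $\dual k_V\cong k_V[\dim V]$, so the degree $n$ part of this vector space is
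\[
\Hom(k_V,\imath_V^!\sh{J}_x[n])\cong H^{-n}(\imath_x^!\imath_{V!}k_V)^\vee\cong H^{n+\dim V}(S,V).
\]
Let $C_i=\imath_y^*\imath_{Z_i*}\imath_{Z_i}^!\sh{J}_x$, so that $C_0=0$ and $C_r=\imath_y^*\sh{J}_x$. The recollement triangles give triangles $C_{i-1}\to C_i\to G_i\to C_{i-1}[1]$ in which, for $V=S_i$,
\[
G_i=\imath_y^*\imath_{V*}\imath_V^!\sh{J}_x\cong H^*(S,V)\otimes H^*(T,V)[\dim V].
\]
The top degree of $G_i$ is $h(S,V)+h(T,V)-\dim V$. The inequality now follows from \eqref{delta}.

Suppose that $S=T$ and all strata have even dimension. Then the top degree of each non-zero $G_i$ is even. Let $t$ be the largest of these degrees, and let $i$ be the \emph{last} index at which it is attained. As $H^{t+1}(C_{i-1})=0$, the group $H^t(C_i)$ maps onto $H^t(G_i)\neq0$. For $l>i$ the top degree of $G_l$ is at most $t-2$, so $H^t(C_{l-1})\cong H^t(C_l)$. Hence $H^t(C_r)\neq0$ and $\delta(S,S)=-t$.
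\end{proof}

\begin{theorem}
\label{even}
Suppose every stratum of $X$ is finite and of even dimension, and let $m(S)=-\frac12\dim S$. The following are equivalent.
\begin{enumerate}
\item Some perversity on $X$ is faithful.
\item $\perv{m}{X}$ is faithful.
\item $\perv{m}{Y}$ is faithful for every locally closed union of strata $Y$.
\item Every stratum is acyclic, and $h(S,V)\leq\frac12(\dim V-\dim S)$ whenever $S<V$.
\item Every stratum $V$ is acyclic, and $\imath_{V!}$ and $\imath_{V*}$ are t-exact for $m$.
\end{enumerate}
When these hold, $\perv{m}{X}$ is a highest weight category for the closure order on the strata.
\end{theorem}
\begin{proof}
Clearly $(3)\Rightarrow(2)\Rightarrow(1)$. Assume (1). The strata are acyclic by Proposition \ref{acyclic}. Theorem \ref{criterion} with $S=T$ and Proposition \ref{links} give
\[
\dim S\leq\delta(S,S)\leq\dim V-2h(S,V)
\]
for all $S$ and $V$, which is (4). Conversely, (4) and Proposition \ref{links} give $\delta(S,T)\geq\frac12(\dim S+\dim T)$, and so imply (2). Since (4) is inherited by locally closed unions of strata, it implies (3).

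Suppose the strata are acyclic, and put $\nabla_V=\imath_{V*}k_V[-m(V)]$ and $\Delta_V=\imath_{V!}k_V[-m(V)]\cong\dual\nabla_V$. The object $\nabla_V$ always lies in ${}^m\D^{\geq0}$, and the inequalities in (4) say precisely that it lies in ${}^m\D^{\leq0}$. By duality, (4) and (5) are equivalent.

Finally, assume these conditions. The simple perverse sheaves are the intersection cohomology complexes $\sh{IC}_V$. The perverse sheaf $\Delta_V$ has top $\sh{IC}_V$, and its other composition factors are supported on lower strata. By \cite{CW} each $\sh{IC}_S$ has a projective cover $\sh{P}_S$. Faithfulness gives $\Hom(\sh{P}_S,\nabla_V[n])=0$ for $n\neq0$. So $\imath_V^*\sh{P}_S$ is concentrated in degree $m(V)$, with rank the multiplicity of $\sh{IC}_S$ in $\nabla_V$. This multiplicity is one for $V=S$ and zero unless $S\leq V$. The recollement triangles for $\sh{P}_S$ are therefore short exact sequences of perverse sheaves. They filter $\sh{P}_S$ with top quotient $\Delta_S$ and all other subquotients sums of objects $\Delta_V$ with $V>S$. This is the required highest weight structure.
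\end{proof}

For a Whitney stratified complex variety whose strata have finite fundamental groups, the implication $(2)\Rightarrow(5)$ is a converse to the results of \cite[\S3.3]{BGS} and \cite[\S1.5]{BBM}. The two cohomological properties of affine cells used there are necessary as well as sufficient.

\subsection{Remarks on computations}
\label{computations}

We have no closed formula for $\delta$ in general. Off the diagonal the bound in Proposition \ref{links} need not be attained, and the resulting slack produces faithful hearts which are not highest weight. We illustrate this on $\CP^n$. For this example we index its strata by complex dimension, $S_i=\CP^i-\CP^{i-1}$ for $0\leq i\leq n$.

\begin{proposition}
\label{projective}
On $\CP^n$ we have $\delta(S_i,S_j)=2n-1$ for $i\neq j$. A perversity $p$ is faithful if and only if
\[
0<p(S_i)-p(S_n)<2(n-i) \qquad\text{for all } i<n.
\]
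\end{proposition}
\begin{proof}
Each pairwise link has the cohomology of a circle, so by Theorem \ref{even} the middle perversity is faithful and highest weight. In particular the inequalities of Theorem \ref{criterion} with $S=T$ hold. We use the well-known structure of $\perv{m}{\CP^n}$; see for example \cite{Bra,BC}. The projective covers satisfy $\sh{P}_n=\Delta_n$. For $l<n$ there is an exact sequence
\[
0\to\Delta_{l+1}\to\sh{P}_l\to\Delta_l\to0,
\]
and $\sh{P}_l$ is also the injective hull of $\sh{IC}_l$.

A highest weight category has finite global dimension, so $\Dc(\CP^n)$ has a Serre functor $\nu$, which takes projective covers to injective hulls. Thus $\nu\sh{P}_l\cong\sh{P}_l$ for $l<n$, and $\nu\Delta_n\cong\nabla_n$. For $x\in S_i$ we have $\Hom(\Delta_i,-)\cong H^i(\imath_x^!-)$, so $\sh{J}_x\cong\nu\Delta_i[i]$.

By symmetry we may assume $j<i$. Let $y\in S_j$. For $i\leq l<n$ the exact sequence shows that $\imath_y^*\nu\sh{P}_l\cong\imath_y^*\sh{P}_l=0$, and hence that $\imath_y^*\nu\Delta_l\cong\imath_y^*\nu\Delta_{l+1}[1]$. Therefore
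\[
\imath_y^*\sh{J}_x\cong\imath_y^*\nabla_n[n]\cong H^*(S^1;k)[2n],
\]
which has top degree $1-2n$. So $\delta(S_i,S_j)=2n-1$.

The criterion now reads $p(S_i)-p(S_j)\leq2(n-i)-1$ for $i\neq j$. The cases $i=n$ and $j=n$ are the stated inequalities, and adding these gives the others.
\end{proof}

Up to adding a constant there are thus $1\cdot3\cdots(2n-1)$ faithful perversities on $\CP^n$. In the original indexing of Goresky and MacPherson they are the perversities lying between the zero and top ones. If $p$ is faithful on every $\CP^l\subset\CP^n$ then $p(S_{l-1})-p(S_l)=1$ for all $l$. So only the shifts of the middle perversity are serially faithful for this filtration. The next example shows that reordering the simple objects need not help, and answers the question left open in \cite[\S1]{CW2}.

\begin{example}
On $X=\CP^2$ the classical perversity with $p(S_0)=p(S_1)=0$ and $p(S_2)=-1$ is faithful by Proposition \ref{projective}. Its simple objects are
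\[
\sh{A}=k_{S_0},\qquad \sh{B}=\imath_{S_1!}k_{S_1},\qquad \sh{C}=k_X[1].
\]
By adjunction, the non-zero $\Ext^1$-groups between them are $\Ext^1(\sh{A},\sh{B})$, $\Ext^1(\sh{B},\sh{C})$ and $\Ext^1(\sh{C},\sh{A})$, each of dimension one. So the Serre subcategory generated by any two of them is the category of representations of a single arrow, which is hereditary.

In a highest weight category, the inclusion of the Serre subcategory generated by the two lowest simple objects preserves all Ext-groups \cite[Thm 3.9]{CPS}. But
\[
\Ext^2(\sh{A},\sh{B})\cong H^1(S^1;k)\neq0 \qquad\text{and}\qquad \Ext^2(\sh{C},\sh{C})\cong H^2(\CP^2;k)\neq0,
\]
which rules out all three pairs. Hence this faithful heart is not highest weight for any ordering.
\end{example}

Finally, the finiteness hypothesis in Theorem \ref{even} cannot be dropped.

\begin{example}
Let $X$ be the open cone on the torus $T^3$, with vertex $v$ and open stratum $U$. Then $\loc{U}$ is faithful. Indeed $U$ is aspherical, and the injective hull of a finite-dimensional module over the commutative noetherian ring $k[\Z^3]$ is a union of finite-dimensional modules, so all higher extensions are effaceable. By Lemma \ref{bounded}, $\delta(U,U)=4$.

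For $\sh{E}\in\Dc(U)$, Poincar\'e duality on the link gives
\[
\Hom(\sh{E},\imath_U^*\sh{J}_v)\cong H^{-1}(T^3;\sh{E})^\vee\cong\Hom(\sh{E},k_U[4]).
\]
So there is a triangle $k_v\to\sh{J}_v\to\imath_{U*}k_U[4]\to k_v[1]$, whence $\delta(v,U)=4$ and $\delta(v,v)\geq0$. By Theorem \ref{criterion} the faithful perversities are those with $0\leq p(v)-p(U)\leq4$. In particular the middle perversity is faithful, although $h(v,U)=3$ and $\imath_{U*}$ is not t-exact for it.
\end{example}

\end{document}
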